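\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\sH}{\mathsf H}
\newcommand{\pf}{\noindent{\bf proof:} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title{Associativity equations, sums of plane waves and trilogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract:} We study local holomorphic solutions of the WDVV equations
which are finite sums $\sum f_\alpha(\alpha(x))$ of unknown functions of
linear forms. No symmetry, parity, periodicity or growth condition is assumed.
We prove a trichotomy of Belavin--Drinfeld type. If two of the forms are not
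orthogonal and the corresponding functions are not exponential polynomials,
then their third derivatives are meromorphic on $\C$, with simple poles, and
are of rational, trigonometric or elliptic type. For real configurations these
functions are, up to exponential polynomials, finite sums of terms $z^2\log z$,
of trilogarithms, or of elliptic trilogarithms. The same holds for complex
configurations, except that higher elliptic polylogarithms are not excluded in
one situation involving complex multiplication. As an application, we deduce a
multiple cover formula for formal potentials supported on finitely many rays.
\end{quote}

\section{Introduction and notations}

\subsection{Introduction}

The subject of this paper is the system of associativity (or WDVV) equations
$$
\sum_{p,q}F_{abp}\,\eta^{pq}F_{qcd}=\sum_{p,q}F_{adp}\,\eta^{pq}F_{qcb}
\eqno({\cal W})
$$
for a function $F$ on a complex vector space $V$. Subscripts denote
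derivatives, and $\eta^{pq}$ is the matrix of a constant non-degenerate
symmetric form $(\ ,\ )$ on $V^*$. We require neither a unit nor an Euler field
(see \cite{Du}). We are interested in the solutions
\begin{equation}\label{ansatz}
F(x)=F_0(x)+\sum_{\alpha\in\A}f_\alpha(\alpha(x)),
\end{equation}
where $F_0$ is a polynomial, $\A\subset V^*$ is a finite set of pairwise
non-proportional non-zero covectors, and the $f_\alpha$ are holomorphic germs.
Polynomial terms can be moved into $F_0$, so we always suppose that no
$f_\alpha$ is a polynomial.

Such solutions have been studied for thirty years. Those with
$f_\alpha'''=c_\alpha/z$ appeared in Seiberg--Witten theory \cite{MMM}. They
were constructed for all root systems by Martini and Gragert \cite{MG}, and led
Veselov to the notion of $\vee$-system \cite{Ve}. Those with
$f_\alpha'''=c_\alpha\cot z$ are sums of trilogarithms \cite{MH,Fe,AF}. They
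describe, for instance, the quantum cohomology of ADE resolutions \cite{BG}.
Elliptic trilogarithms occur in a closely related ansatz, in which the modulus
is one of the coordinates \cite{BMMM,St}.

In the theory of $\vee$-systems the function is chosen first, and one looks for
the admissible configurations $\A$; see \cite{BPV,dB} for recent progress. We
deal with the converse problem: {\em which functions can occur in
(\ref{ansatz})?} The corresponding question for the classical Yang--Baxter
equation was answered by Belavin and Drinfeld \cite{BD}. For three covectors in
a plane, $({\cal W})$ leads to functional equations of addition type, of the
kind solved in \cite{BFV,BP,BB}. We know of no earlier result for general
configurations, where a plane may contain any number of covectors.

We say that two distinct covectors are {\em linked} if $(\alpha,\beta)\neq0$.
Some hypothesis of this kind is needed: in orthonormal coordinates,
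$\sum f_i(x_i)$ is a solution for arbitrary $f_i$. We first prove\medskip

\noindent{\bf Theorem A} {\em Let (\ref{ansatz}) be a solution of $({\cal W})$.
If $\alpha$ is linked to some element of $\A$, then $f_\alpha'''$ extends to a
meromorphic function of finite order on $\C$.}\medskip

We call $\alpha$ {\em essential} if $f_\alpha$ is not an exponential
polynomial. Consider the graph whose vertices are the essential covectors and
whose edges are the linked pairs. A {\em block} is a connected component of
this graph with at least two vertices. For $\Omega=\{0\}$, $\pi\Z$ or a
lattice, let $\zeta_\Omega$ be respectively $1/z$, $\cot z$ or the Weierstrass
zeta function. Our main result is\medskip

\noindent{\bf Theorem B} {\em Let (\ref{ansatz}) be a solution of $({\cal W})$
and let $\cal C$ be a block. There is a group $\Omega$, equal to $\{0\}$, to
$\pi\Z$ or to a lattice, such that for every $\alpha\in\cal C$
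\begin{equation}\label{main}
f_\alpha'''(z)=E_\alpha(z)+\sum_k c_k\,\zeta_\Omega(\lambda_kz+a_k).
\end{equation}
The sum is finite, with constants depending on $\alpha$. The function
$E_\alpha$ is an exponential polynomial if $\Omega=\pi\Z$, and a polynomial
otherwise.

There is one possible exception. If $\Omega$ has complex multiplication by a
field ${\bf k}$, and four coplanar elements of $\cal C$ have their cross-ratio
in ${\bf k}\setminus\Q$, then (\ref{main}) holds with terms
$c\,z^m\zeta_{\Omega,n}(\lambda z+a)$, where the $\zeta_{\Omega,n}$ are the
polynomials in $\zeta_\Omega,\wp,\wp'$ defined in 1.2.}\medskip

The exception never arises when the covectors are real, whatever the form
$(\ ,\ )$.

The proof has three parts. In part 2 we prove Theorem A and reduce the problem
to the planes spanned by linked pairs. In part 3 we determine the poles: they
are simple, the theorem on unit equations places them in finitely many cosets
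of discrete groups, and Euler's formula controls the residues. In part 4 we
determine what remains once the poles are removed, using Hankel determinants
and subharmonic functions. This step also shows that the functions of a block
must have poles. In part 5 we give examples of the three cases, and we prove
the following result, in which convergence is not assumed.\medskip

\noindent{\bf Theorem C} {\em Let $\A$ lie in $\Z^n$ and in an open half-space
of $\R^n$ bounded by a hyperplane through $0$. Let
$F=F_0+\sum_{\alpha\in\A}\sum_{k\geq1}N_{\alpha,k}\,e^{k\alpha(x)}$ be a formal
solution of $({\cal W})$, with $F_0$ cubic and no inner sum zero. If $\alpha$
and $\beta$ are linked, then $\sum_k k^3N_{\alpha,k}\,q^k$ is a rational
function. If moreover both series have infinitely many terms, there are
finitely many constants $c_\nu,\lambda_\nu$ such that
$$N_{\alpha,k}=\frac1{k^3}\sum_\nu c_\nu\lambda_\nu^k
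\qquad\mbox{for all large }k.$$}

In this setting the factor $1/k^3$ of the Aspinwall--Morrison formula
\cite{AM} is therefore a consequence of associativity.\medskip

\noindent{\bf remarks:} {\bf 1.} We do not know whether the exceptional terms
in Theorem B really occur.\\
{\bf 2.} An essential covector outside the blocks is orthogonal to all other
essential covectors. The corresponding functions enter $({\cal W})$ linearly
and may be arbitrary, as we saw above. We prove nothing about them beyond
Theorem A.\\
{\bf 3.} We classify the functions, not the configurations. The solutions of
\cite{BMMM,St} with variable modulus are outside the ansatz (\ref{ansatz}).

\subsection{Notations}

We put $g_\alpha=f_\alpha'''$, and we also write $g_\alpha$ for
$g_\alpha(\alpha(x))$. After a translation, the germs are taken at $0$. An
exponential polynomial is a finite sum of terms $c\,z^ke^{\lambda z}$. We write
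$(\tau_h\mu)(t)=\mu(t+h)$.

For a lattice $\Omega$ with Weierstrass function $\sigma$ we set
$$
\frac{\sigma(z+u)}{\sigma(z)\sigma(u)}
=\frac1u+\sum_{n\geq0}\zeta_{\Omega,n}(z)\frac{u^n}{n!}.
$$
Then $\zeta_{\Omega,0}=\zeta_\Omega$, and $\zeta_{\Omega,n}$ has at most simple
poles, with residue $(\omega^*)^n$ at $\omega\in\Omega$. Here
$\omega^*=\zeta_\Omega(z+\omega)-\zeta_\Omega(z)$. By Legendre's relation,
every polynomial function on $\Omega\simeq\Z^2$ is a polynomial in $\omega$ and
$\omega^*$.

The symbols $T,N,m$ have their usual meaning in Nevanlinna theory. We use the
following known results.

\begin{description}
\item[(K1)] \cite{ESS} Let $K$ be a field of characteristic $0$, let
$\kappa_j\in K^*$, and fix a finitely generated subgroup of $K^*$. Up to a
common factor, the equation $\sum\kappa_jy_j=0$ has only finitely many
solutions in this subgroup with no vanishing proper subsum.

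\item[(K2)] Let an entire function $E$ be killed by a non-empty family of
non-zero finite sums $\sum c\,\tau_h(d/dz)^k$. If their symbols
$\sum c\,e^{\lambda h}\lambda^k$ have no common zero $\lambda\neq0$, then $E$
is a polynomial (spectral synthesis \cite{Sc}). If $T(r,E)=O(r)$, then $E$ is
an exponential polynomial (its Borel transform multiplied by a symbol extends
to an entire function).

\item[(K3)] If $g\not\equiv0$ is meromorphic of finite order, then
$m(r,g^{(k)}/g)=O(\log r)$. Moreover $T(r,g)\leq C\,T(2r,g')+O(\log r)$
\cite{Ch}.

\item[(K4)] \cite{AB} Let $g\not\equiv0$ be meromorphic, $r_n\to\infty$ and
$T_n/\log r_n\to\infty$. Suppose that $T(Rr_n,g)=O(T_n)$ and $N(Rr_n,g)=o(T_n)$
for every $R$. Then a subsequence of $T_n^{-1}\log|g(r_nz)|$ converges in
$L^1_{loc}(\C)$ to a subharmonic function. By Jensen's formula, the means of
the limit on circles centred at $0$ are non-negative.
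\end{description}

\section{General properties of the solutions}

\subsection{Preliminary remarks}

We start with the simplest case of Abel's elimination method \cite{Ab}.

\begin{lemma}\label{abel}
Let $\lambda_i$ be pairwise non-proportional non-zero linear forms and $u_i$
holomorphic germs. If $\sum u_i(\lambda_i(x))$ is a polynomial, then so is each
$u_i$.
\end{lemma}
\pf For each $j\neq i$, differentiate along a vector killed by $\lambda_j$ but
not by $\lambda_i$.\fin

Substitution of (\ref{ansatz}) in $({\cal W})$ gives
\begin{equation}\label{eq}
\sum_{\{\alpha,\beta\}}(\alpha,\beta)\,g_\alpha g_\beta\,
(\alpha\wedge\beta)^{\otimes2}+\sum_\alpha g_\alpha L_\alpha+L_0=0,
\end{equation}
where the tensors $L_\alpha,L_0$ are polynomial in $x$, and constant if $F_0$
is cubic. For each $\alpha$ this reads
\begin{equation}\label{lin}
g_\alpha W_\alpha+Q_\alpha=0,\qquad
W_\alpha=L_\alpha+\sum_{\beta\neq\alpha}(\alpha,\beta)\,g_\beta\,
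(\alpha\wedge\beta)^{\otimes2},
\end{equation}
and $g_\alpha$ does not appear in $Q_\alpha$. By Lemma \ref{abel}, $W_\alpha$
vanishes identically only if $\alpha$ is linked to nothing and $L_\alpha=0$.
Such covectors are absent from (\ref{eq}), and we discard them.

\subsection{Meromorphic continuation}

We now prove Theorem A. We continue one function across the boundary of its
domain at points where all the others are already defined. This device is used
for linear abelian functional equations by Pirio \cite[Proposition 3]{Pi}.\medskip

\pf Call $v\in V$ admissible if no $\alpha(v)$ is zero and no $W_\alpha$
vanishes identically on $\C v$. Admissible vectors are dense. So, for any
weights $y_\beta\geq0$ which are not all zero, there are an admissible $v$ and
an $\alpha$ with
\begin{equation}\label{choice}
y_\alpha>0,\qquad y_\alpha|\alpha(v)|>y_\beta|\beta(v)|\quad(\beta\neq\alpha).
\end{equation}

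Let $R_\beta$ be the radius of meromorphy of $g_\beta$. Suppose that these
radii are not all infinite, and apply (\ref{choice}) with $y_\beta=1/R_\beta$.
By (\ref{lin}), $g_\alpha(\alpha(x))$ extends meromorphically to the convex
domain $\{|\beta(x)|<R_\beta,\ \beta\neq\alpha\}$. It is still constant on the
fibres of $\alpha$, so it descends to the image of this domain under $\alpha$.
By (\ref{choice}) this image is a disc of radius greater than $R_\alpha$, a
contradiction.

Put $T_\beta(r)=T(r,g_\beta)+\log(2+r)$, and let $\rho_\beta$ be the inverse
function. Restricting (\ref{lin}) to an admissible line gives
$$
T_\alpha(|\alpha(v)|r)\leq C_v\max_{\beta\neq\alpha}T_\beta(|\beta(v)|r).
$$
The simplex of weights is compact. Hence in (\ref{choice}) we can take $v$ in a
fixed finite set, with $y_\alpha\geq\delta\max y_\beta$ and
$y_\alpha|\alpha(v)|\geq(1+\delta)y_\beta|\beta(v)|$ for a fixed $\delta>0$.
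Take $y_\beta=1/\rho_\beta(X)$, with $X$ large. We obtain an $\alpha$ such that
$$
\rho_\alpha(X)\leq\delta^{-1}\min_\beta\rho_\beta(X),\qquad
\rho_\alpha(CX)\geq(1+\delta)\rho_\alpha(X).
$$
Iterate $X\mapsto CX$. As long as $\min\rho_\beta$ has not doubled, each
$\alpha$ can be selected only a bounded number of times. So $\min\rho_\beta$
doubles after a bounded number of steps, and all the $g_\beta$ have finite
order.\fin

\subsection{Reduction to a plane}

Until the end of part 4 we fix a plane $\Pi\subset V^*$ spanned by a linked
pair. The form has rank $1$ or $2$ on $\Pi$. Let $\ell_1,\dots,\ell_m$ be the
elements of $\A\cap\Pi$ which are not orthogonal to the whole of $\Pi$. We
regard them as linear forms on $V/\Pi^\perp=\C^2$, where $\Pi^\perp$ is the
annihilator of $\Pi$, and we write $g_j$ for the corresponding functions.

In a suitable basis of $\Pi$ we have $\ell_j=(p_j,q_j)$, and $(\ell_i,\ell_j)$
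equals $p_iq_j+q_ip_j$ in rank $2$ and $p_ip_j$ in rank $1$. Put respectively
\begin{equation}\label{w}
w_j=(p_j^2,q_j^2)\qquad\mbox{and}\qquad w_j=(p_j^2,p_jq_j).
\end{equation}
Then $w_j\neq0$ and $(\ell_i,\ell_j)\det(\ell_i,\ell_j)=\det(w_i,w_j)$. The
pairs in $\Pi$ contribute to (\ref{eq}) a constant non-zero tensor multiplied
by
$$
S=\sum_{i<j}c_{ij}\,g_ig_j,\qquad c_{ij}=\det(w_i,w_j)\det(\ell_i,\ell_j).
$$
We write $i\sim j$ when $\ell_i,\ell_j$ are linked, that is, when $w_i,w_j$ are
not parallel. Two facts will be used often. {\em Every index is linked to at
least one member of any linked pair.} Also, an index fails to be linked to at
most one other index in rank $2$, and to none in rank $1$.

Let $Z_j$ be the set of poles of $g_j$. We call $j$ {\em singular} if
$Z_j\neq\emptyset$. The lines $\ell_j=a$, $a\in Z_j$, are the {\em polar
lines}. When an index $i$ is fixed, we use coordinates $s=\ell_i$ and $t$ on
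$\C^2$, and for $j\sim i$ we write
$$
\ell_j=d_j(t+b_js),\qquad G_j(t)=c_{ij}\,g_j(d_jt).
$$
The numbers $b_j$ are distinct.

\begin{lemma}\label{plane}
{\rm(a)} There is a non-zero homogeneous differential operator $D$ on $\C^2$,
with constant coefficients, such that $DS=0$.\\
{\rm(b)} For every $a\in Z_i$, the function $\sum_{j\sim i}G_j(t+b_ja)$ is a
polynomial in $t$.
\end{lemma}
\pf (a) For each plane $\Pi'\neq\Pi$ spanned by elements of $\A$, choose a
vector killed by $\Pi'$ but not by $\Pi$. For each $\alpha\in\A$, choose a
vector killed by $\alpha$ but not by $\Pi$. A high power of the product of
these derivations kills every term of (\ref{eq}) other than $S$. It induces a
non-zero operator on $\C^2$.

(b) By (\ref{lin}), $W_{\ell_i}$ vanishes on the hyperplane $\ell_i=a$. Group
its terms according to the planes through $\ell_i$. On the hyperplane each
group is a function of one linear form, and different groups give
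non-proportional forms. Now apply Lemma \ref{abel}.\fin

\section{The poles}

\subsection{Crossings of polar lines}

\begin{prop}\label{simple}
Let $x\in\C^2$ lie on two linked polar lines. Then all the poles of the $g_j$
at the points $\ell_j(x)$ are simple. If $r_j(z)$ denotes the residue of $g_j$
at $z$, then
\begin{equation}\label{balance}
\sum_j r_j(\ell_j(x))\,w_j=0.
\end{equation}
\end{prop}
\pf Translate $x$ to $0$. Let $k$ be the largest order of these poles, attained
say by $g_1$, and suppose $k\geq2$. Consider (\ref{eq}) near a generic point of
$V$ above $x$, where the $g_\gamma$ with $\gamma\notin\Pi$ are holomorphic. It
expresses $S$ as a combination, with holomorphic coefficients, of $1$ and the
$g_\alpha$, $\alpha\in\Pi$. If some $\alpha\in\Pi$ is orthogonal to $\Pi$, its
term is holomorphic, since no other term has a pole along its line. So the
homogeneous expansion of $S$ at $0$ has no term of degree less than $-k$.

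Put $(\theta_0,\theta_1)=\sum_jw_jg_j\,d\ell_j$. Then $S$ is the coefficient of
$\theta_0\wedge\theta_1$, up to a constant factor. After a linear change acting
on the $w_j$ we may suppose $w_1=(1,0)$. The leading homogeneous parts of
$\theta_0$ and $\theta_1$ are then
$$
d\Phi,\quad\Phi=\sum A_j\ell_j^{1-k},\qquad\mbox{and}\qquad
\theta=\sum B_j\ell_j^{-k'}d\ell_j\neq0,
$$
with $A_1\neq0$ and $B_1=0$. We have $k'\geq1$, because some polar line through
$x$ is linked to $1$. Hence $d\Phi\wedge\theta=0$. Contracting with the Euler
field gives $(1-k)\Phi\,\theta=\psi\,d\Phi$, where
$\psi=\sum B_j\ell_j^{1-k'}$. So $\psi\neq0$, and
$\theta/\psi=d\Phi/((1-k)\Phi)$ has residue $1$ along $\ell_1=0$. If $k'=1$,
then $\psi$ is constant and $\theta/\psi$ has no pole along this line. If
$k'\geq2$, then $\theta/\psi=d\psi/((1-k')\psi)$ has residue at most $0$. Both
cases are impossible, so $k=1$.

Taking residues in Lemma \ref{plane}(b) now gives
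$\det\bigl(w_i,\sum_jr_j(\ell_j(x))w_j\bigr)=0$ for every polar line $i$
through $x$. Two of these $w_i$ are independent, so (\ref{balance})
follows.\fin

\subsection{Difference operators}

Fix $i$ with $Z_i$ infinite, and let $p$ be the number of indices $j\sim i$.
For $a_1,\dots,a_p\in Z_i$ put
$$
\Delta=\det(\tau_{b_ja_k})_{j\sim i,\ 1\leq k\leq p}.
$$
By Lemma \ref{plane}(b) and Cramer's rule, every $\Delta G_j$ is a polynomial.
Let $\mu_j:\C\to\C$ be the residue function of $G_j$. By Proposition
\ref{simple} its support is $Z_j/d_j$. We have
\begin{equation}\label{res}
\sum_{j\sim i}\tau_{b_ja}\mu_j=0\quad(a\in Z_i),\qquad\Delta\mu_j=0.
\end{equation}

An {\em asymptotic direction} of $Z_i$ is a limit of $a/|a|$ with $a\in Z_i$,
$a\to\infty$. An $\R$-linear form $\varphi:\C\to\R$ is {\em good} if, for some
asymptotic direction $u$, the numbers $\varphi(b_ju)$ are distinct. Up to
scaling, all but finitely many forms are good. We call $Z_i$ {\em wide} if it
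has infinitely many asymptotic directions. In that case every $\varphi\neq0$ is
good.

\begin{lemma}\label{delta}
{\rm(a)} Some $\Delta$ is non-zero. If $\varphi$ is good, there is a finite set
$B\subset\{\varphi>0\}$ such that $z+B$ meets ${\rm supp}\,\mu_j$ whenever
$z\in{\rm supp}\,\mu_j$.\\
{\rm(b)} If the symbols of all the $\Delta$ have a common zero $\lambda\neq0$,
then $Z_i$ has $O(r)$ points in $|z|\leq r$.
\end{lemma}
\pf (a) Choose the $a_k$ with directions close to $u$ and with
$|a_1|\ll\dots\ll|a_p|$. Exactly one permutation $\pi$ minimizes
$\varphi(\sum b_{\pi(k)}a_k)$. So $\Delta$ is, up to sign and translation, of
the form $1+\sum_{h\in B}c_h\tau_h$ with $\varphi(h)>0$. Now use
$\Delta\mu_j=0$.

(b) The functions $a\mapsto e^{\lambda b_ja}$ are linearly dependent on $Z_i$.
So $Z_i$ consists of zeros of a non-zero entire function of exponential
type.\fin

For the rest of part 3 we suppose that {\em two singular indices are linked and
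some $Z_i$ is infinite}. The singular indices then form a connected graph, and
by Lemma \ref{delta}(a) all of them have infinitely many poles. The next lemma
adapts the finite generation argument of Bieri and Strebel \cite{BS}.

\begin{lemma}\label{fg}
Either all the non-empty $Z_j$ are wide, or none is. Each $Z_j$ is contained in
a finitely generated subgroup of $\C$.
\end{lemma}
\pf Let $i\sim j$ be singular and $Y={\rm supp}\,\mu_j$. For each good
$\varphi$, Lemma \ref{delta}(a) lets us move inside $Y$ by steps from a finite
set, each increasing $\varphi$ by at least a fixed amount.

Suppose that $Y$ is not wide. Outside a large disc it lies in thin disjoint
sectors around its asymptotic directions, and bounded steps cannot pass from
one sector to another. For each sector choose a good $\varphi$ which is
negative on its axis. Finitely many steps then bring any point of $Y$ into a
fixed disc, where $Y$ is finite. So $Y$ lies in a finitely generated group.

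In this case $Z_i$ is not wide. Otherwise we could take $\varphi$ vanishing on
the axis of a sector. Start from a distant point $z$ in this sector and make
about $c|z|$ steps, with $c$ small. We remain in the sector, at distance
comparable to $|z|$ from $0$, while $\varphi$ grows by a fixed multiple of
$|z|$. This gives a second asymptotic direction in the sector, which is absurd.
The first assertion follows.

Finally suppose that $Z_i$ is wide. The set $B$ chosen for $\varphi$ also works
for nearby forms. By compactness, one finite set of steps suffices to decrease
$|z|$ by a fixed amount at every distant $z\in Y$. We conclude as before.\fin

\subsection{Periodicity}

A {\em piece} is a function on $\C$ which is a non-zero polynomial on one coset
of a discrete group $L\simeq\Z^\rho$ and is zero elsewhere. We call two
discrete groups $L,L'$ {\em similar} if some $\lambda L$, $\lambda\in\C^*$, is
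commensurable with $L'$. We deduce periodicity from annihilators in a group
ring, as is done in a different setting in \cite{KS}.

\begin{prop}\label{pieces}
There is a discrete group $\Omega$ of rank $\rho\in\{1,2\}$ such that every
$r_j$ is a finite sum of pieces whose groups are similar to $\Omega$. For a
given $j$, commensurable groups can be taken equal, and their cosets distinct.
\end{prop}
\pf {\em Step 1.} Fix a singular $i$. Let $\Lambda$ be a finitely generated
group containing all the $b_jZ_i$. Let $R=\C[\Lambda]$ act by translations, and
put $M=\sum_{j\sim i}R\mu_j\neq0$. For an associated prime $\mathfrak p$ of
$M$, let $K$ be the fraction field of $R/\mathfrak p$, let
$\chi:\Lambda\to K^*$ be the natural character, and put
$H_{\mathfrak p}=\ker\chi$. Some non-zero element of $M$ is killed by
$\mathfrak p$. It is $H_{\mathfrak p}$-periodic and has locally finite support,
so $H_{\mathfrak p}$ is discrete.

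Since $M\otimes_RK\neq0$, there is a non-zero $R$-linear map $M\to K$. Applying
it to (\ref{res}) gives
$$
\sum_j\kappa_j\,\chi(b_ja)=0\qquad(a\in Z_i),
$$
with the $\kappa_j$ not all zero. Apply (K1) to a minimal vanishing subsum of
non-zero terms. For every $a$, some $\chi((b_j-b_k)a)$ with $j\neq k$ lies in a
fixed finite set. Therefore, for each $\mathfrak p$,
\begin{equation}\label{cover}
Z_i\ \mbox{ is covered by finitely many cosets of the groups }\
(b_j-b_k)^{-1}H_{\mathfrak p}.
\end{equation}
In particular $H_{\mathfrak p}\neq0$. If the pole sets are wide, (\ref{cover})
shows that $H_{\mathfrak p}$ has rank $2$. If they are not, it has rank $1$,
because one of its cosets is covered by finitely many translates of the sets
${\rm supp}\,\mu_j$. So all these groups, for all $i$, have the same rank
$\rho$.

{\em Step 2.} Let $j\sim i$ be singular and $r=r_j$. A product of powers of the
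associated primes kills $M$. Hence there are groups $L_1,\dots,L_e$, each of
the form $d_jH_{\mathfrak p}$, such that
\begin{equation}\label{kill}
(\tau_{h_1}-1)\cdots(\tau_{h_e}-1)\,r=0\qquad\mbox{for all }h_k\in L_k.
\end{equation}
By (\ref{cover}) applied to $j$, the support of $r$ is covered by finitely many
cosets of groups of rank $\rho$. Passing to subgroups of finite index, we make
any two commensurable groups among these and the $L_k$ equal.

Let ``generic'' mean outside finitely many cosets of subgroups of infinite
index, and put $h_I=\sum_{k\in I}h_k$. Fix $z$. If $I$ involves two different
groups, then $z+h_I\notin{\rm supp}\,r$ for generic $h$. With
$I_L=\{k:L_k=L\}$, equation (\ref{kill}) gives, for generic $h$,
$$
r(z)=\sum_L\ \sum_{\emptyset\neq I\subset I_L}(-1)^{|I|+1}\,r(z+h_I).
$$
The inner sums depend on disjoint sets of variables, so each is generically
constant. Call its value $r_L(z)$. Then $r=\sum_Lr_L$, and $r_L$ vanishes
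outside the cosets of $L$ which occur in the cover. Consequently
$r(z+h_I)=r_L(z+h_I)$ for $\emptyset\neq I\subset I_L$ and generic $h$, and so
$$
r_L(z)=\sum_{\emptyset\neq I\subset I_L}(-1)^{|I|+1}\,r_L(z+h_I).
$$
Let $y_k\in L$, $k\in I_L$, be arbitrary. For $\theta\in\{0,1\}^{I_L}$, apply
this formula at $z+\sum\theta_ky_k$, with $h_k-\theta_ky_k$ in place of $h_k$.
One generic $h$ works for all $\theta$. The term with index $I$ does not depend
on $\theta_k$ for $k\in I$, so the alternating sum over $\theta$ vanishes. Thus
$\prod_k(\tau_{y_k}-1)\,r_L=0$, and $r_L$ is a polynomial on each coset of $L$.

{\em Step 3.} The set $Z_j$ contains the coset of each of its pieces, apart
from the zeros of a non-zero polynomial on that coset. By (\ref{cover}), the
groups of the pieces of $r_i$ are therefore similar to every $H_{\mathfrak p}$.
By Step 2, those of $r_j$, $j\sim i$, are similar to some $H_{\mathfrak p}$. We
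conclude by connectedness.\fin

\subsection{The residues}

\begin{prop}\label{constant}
Every piece is constant on its coset, unless $\Omega$ has complex
multiplication by a field ${\bf k}$ and four singular $\ell_j$ have their
cross-ratio in ${\bf k}\setminus\Q$.
\end{prop}
\pf Suppose that we are not in the exceptional case, and that the largest
degree $d$ of a piece is positive. A piece of $r_j$ with coset $C$ defines the
lines $\ell_j=a$, $a\in C$. Choose a piece of degree $d$ and a piece with a
linked index. Use multiples of the two corresponding forms as coordinates on
$\C^2$, scaled so that both groups become commensurable with $\Omega$. Put
$\Gamma=\Omega^2$.

Call a piece of $r_j$ with group $L$ {\em rational} if
$\{y\in\Gamma:\ell_j(y)\in L\}$ has finite index in $\Gamma$. The two chosen
pieces are rational. The slope of a rational piece is $\infty$ or belongs to
the field $\{\lambda:\lambda\,\Q\Omega\subset\Q\Omega\}$, which is $\Q$ or
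${\bf k}$. In the second case the cross-ratios of these slopes are in $\Q$ by
hypothesis. Multiplying one coordinate by an element of ${\bf k}$ then puts all
of them in $\Q\cup\{\infty\}$, without changing the commensurability class of
$\Gamma$. So, after rescaling, the forms $\ell_j$ of the rational pieces have
rational coefficients. Replacing $\Gamma$ by some $N\Gamma$, we make the family
of lines of each rational piece $\Gamma$-invariant.

Let $x$ lie on lines of two linked rational pieces. The rational pieces through
$x$ have distinct indices $j$. Let $P_j$ be their polynomials. For $y\in\Gamma$
outside the zeros of a non-zero polynomial, $x+y$ lies on no line of an
irrational piece, and no $P_j(\ell_j(x+y))$ vanishes. By (\ref{balance}),
$$
\sum_jP_j(\ell_j(x+y))\,w_j=0.
$$
This is then a polynomial identity on $\Gamma\otimes\R$. Take its part of
degree $d$ and restrict it to $\omega\R^2$, for a generic $\omega$ in the real
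span of $\Omega$. We get $\sum A_j\ell_j^d\,w_j=0$, where the sum is over the
rational pieces of degree $d$ through $x$, and all $A_j\neq0$. By (\ref{w}) and
$d\geq1$, this is a relation with non-zero coefficients between the
$\ell_j^{d+2}$ if the form has rank $2$ on $\Pi$, and between the
$\ell_j^{d+1}$ if it has rank $1$. So the sum, if it is not empty, has at least
$5$, respectively $4$, terms. It is not empty at a crossing of the two chosen
pieces.

We finish by Melchior's use of Euler's formula \cite{Me}. Take an $\R$-linear
form $\varphi$ with $\varphi(\Omega)=\Z$, and project the lines of the rational
pieces of degree $d$ by $(\varphi,\varphi)$. We obtain a locally finite, doubly
periodic arrangement of lines in $\R^2$. It contains linked lines, and every
crossing of linked lines has multiplicity at least $5$, respectively $4$. The
other vertices are double points formed by two unlinked directions, and occur
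only in rank $2$.

On the quotient torus, let $e_f$ be the number of sides of a face $f$ and $m_v$
the multiplicity of a vertex $v$. Euler's formula reads
$$
\sum_f\Bigl(2-e_f+\sum_{v\ {\rm corner\ of}\ f}\frac1{m_v}\Bigr)=0.
$$
A triangle has at most one double corner. So its term is at most
$-1+\frac12+\frac25<0$ in rank $2$, and at most $-1+\frac34<0$ in rank $1$. If
$e_f\geq4$, the term is at most $2-e_f/2\leq0$, and it is negative unless all
corners are double. Some corner is not double, so the sum is negative. This is
a contradiction.\fin

\section{The entire parts}

We now suppose that {\em two essential indices are linked}. We put
$T(r)=\sum_jT(r,g_j)$ and $N(r)=\sum_jN(r,g_j)$. In 4.1 and 4.2 we use only
Theorem A and the equation $DS=0$.

\subsection{Growth is controlled by the poles}

\begin{prop}\label{growth}
If $\delta>0$ and $N(r)=O(r^\delta)$, then $T(r)=O(r^\delta)$.
\end{prop}

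The proof passes to subharmonic limits, in the manner of Eremenko and Sodin
\cite{ES}. It uses twice the following remark.

\begin{lemma}\label{max}
Let $u_j\not\equiv-\infty$ be subharmonic on $\C$, for some of the indices $j$,
and let $C\in[-\infty,\infty)$. Suppose that for almost every $x$ the maximum
of $C$ and the $u_j(\ell_j(x))$ equals $C$ or is attained by two indices. Then
all the $u_j$ are constant.
\end{lemma}
\pf The maximum belongs to $W^{1,1}_{loc}$. Almost everywhere, its differential
is that of any function which attains it. The differentials of $u_i\circ\ell_i$
and $u_j\circ\ell_j$ lie in complementary subspaces, so the maximum is
constant. A subharmonic function on $\C$ which is bounded above is
constant.\fin

\noindent{\bf proof of Proposition \ref{growth}:} {\em Step 1: choice of
radii.} Suppose that $T(r)/r^\delta$ is unbounded. Take $R_n\to\infty$ such
that its maximum on $[1,R_n]$ is attained at $R_n$ and tends to infinity. Fix
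$K>\delta$ with $T(r)=o(r^K)$, and let $r_n$ maximize $T(r)/r^K$ on
$[R_n,\infty)$. Put $T_n=T(r_n)$. Then $T_n/r_n^\delta\to\infty$, and
\begin{equation}\label{peak}
T(Rr_n)\leq R^KT_n\quad(R\geq1),\qquad
T(Rr_n)\leq R^\delta T_n\quad(1/r_n\leq R\leq1).
\end{equation}

The {\em size} of a sequence of numbers $A_n$ is $\limsup T_n^{-1}\log|A_n|$.
The size at $z$ of a function $\phi$ is that of $\phi(r_nz)$. Only countably
many non-zero differential polynomials $\phi$ in a single $g_j$ will occur. By
(K3) and (K4), after passing to a subsequence, each $T_n^{-1}\log|\phi(r_nz)|$
converges in $L^1_{loc}$ and almost everywhere to a subharmonic function
$u[\phi]$, and each $\phi^{(k)}/\phi$ has size at most $0$ almost everywhere.

{\em Step 2: Hankel determinants.} Let $g=g_j$ be essential. Put $\sH_0=1$,
$$
\sH_a=\det(g^{(p+q)})_{0\leq p,q<a},\qquad h_a=\sH_{a+1}/\sH_a.
$$
The function $\sH_a$ is the Wronskian of $g,\dots,g^{(a-1)}$, so it is not
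identically zero. At a point $z$, define a linear form on $\C[\xi]$ by
$\langle\xi^k\rangle=g^{(k)}(z)$. Its monic orthogonal polynomials $P_a$
satisfy
\begin{equation}\label{orth}
\langle P_a\xi^b\rangle=0\quad(b<a),\qquad\langle P_a\xi^a\rangle=h_a.
\end{equation}
We have the classical formulas
$$
P_{a+1}=\Bigl(\xi-\frac{h_a'}{h_a}\Bigr)P_a-\frac{h_a}{h_{a-1}}P_{a-1},
\qquad \frac{h_a}{h_{a-1}}=(\log\sH_a)''.
$$
The first is the three-term recurrence, since
$h_a'=\langle\xi P_a^2\rangle$. The second is Sylvester's determinant identity.
So, almost everywhere, the coefficients of $P_a$ have size at most $0$, and the
sizes $e_a=u[\sH_{a+1}]-u[\sH_a]$ of the $h_a$ decrease with $a$.

It follows that the subharmonic functions $u[\sH_a]/a$ decrease. Their circular
means are non-negative, so their limit $\varepsilon$ is subharmonic and
$\varepsilon\not\equiv-\infty$. Moreover $e_a\downarrow\varepsilon$ almost
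everywhere. Finally, let $R$ be a polynomial of fixed degree whose coefficients
have size at most $0$. Expanding it in the basis $(P_b)$, we see that
\begin{equation}\label{upper}
\langle P_aR\rangle\ \mbox{ has size at most }e_a.
\end{equation}

We write $P_a^j,h_a^j,e_a^j,\varepsilon_j$ for the objects attached to $g_j$.
If $g_j$ is an exponential polynomial, we take for $P_a^j$ a fixed monic
polynomial such that $P_a^j(d/dz)$ kills $g_j$, and we put
$e_a^j=\varepsilon_j=-\infty$.

Fix $x\in\C^2$ outside a null set. All functions are now evaluated at $r_nx$,
and all limits at $x$. Operators have constant coefficients, frozen at $r_nx$.
For $k\neq l$, let $\partial_{kl}$ be the constant vector field with
$\partial_{kl}\ell_k=1$ and $\partial_{kl}\ell_l=0$. Then
$\partial_{kl}^p\partial_{lk}^q(g_kg_l)=g_k^{(p)}g_l^{(q)}$. By (\ref{upper}),
for an operator $R$ whose coefficients have size at most $0$,
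\begin{equation}\label{pair}
R\,P_a^k(\partial_{kl})P_a^l(\partial_{lk})(g_kg_l)
\ \mbox{ has size at most }e_a^k+e_a^l.
\end{equation}
Below, $\doteq$ means equality up to a non-zero factor independent of $n$.

{\em Step 3: the $\varepsilon_j$ are constant.} By Lemma \ref{max}, it suffices
to show that no $\varepsilon_j$ is strictly larger at $x$ than all the others.
Suppose that one is. Let $i\sim j$ have the largest $\varepsilon_i$; it is
finite, since $j$ is linked to an essential index. We shall construct an
operator which isolates $g_jg_i$ among the terms of $S$ containing $g_j$.

Let $p$ be the number of indices $k\sim j$. Put $\partial_s=\partial_{ji}$ and
$\partial_t=\partial_{ij}$. Then $\partial_s=\partial_{jk}+\beta_k\partial_t$,
with distinct numbers $\beta_k$. Given an operator $\cP$, write it as a
polynomial in $\partial_{jk}$ and $\partial_t$, and replace $\partial_{jk}^b$
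by the number $g_j^{(b)}$. This defines a $\C[\partial_t]$-linear map $\pi_k$
with values in $\C[\partial_t]$, such that $\cP(g_jg_k)=\pi_k(\cP)\,g_k$.

Fix $a$, and put $Q_0=D\prod_{k\neq l}P_a^k(\partial_{kl})$. Since $D$ is
homogeneous, $Q_0$ is a product of factors each of which is a polynomial in one
vector field, with leading coefficient independent of $n$. For $k\sim j$, let
$n_k$ be the total degree of the factors whose vector field is proportional to
$\partial_{jk}$. Put
$$
Q=Q_0\prod_{k\sim j}P^j_{n_k}(\partial_{jk}).
$$
By (\ref{orth}), the leading coefficient of $\pi_k(Q)$ is $\doteq h^j_{n_k}$.
If $B_k$ is its degree, then $\pi_k(\partial_s^qQ)$ has degree at most $B_k+q$,
and its coefficient in that degree is $\beta_k^q$ times the leading coefficient
of $\pi_k(Q)$. By Vandermonde's formula, the polynomial
$$
M=\det\bigl(\pi_k(\partial_s^qQ)\bigr)_{0\leq q<p,\ k\sim j}
$$
has leading coefficient $\doteq\prod_kh^j_{n_k}$. Let $B$ be its degree, and
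let $C_q(\partial_t)$ be the cofactors of the column $i$. By (\ref{upper}),
their coefficients have size at most $(p-1)e_a^j$. Put
$$
\cP=P^i_B(\partial_t)\sum_qC_q(\partial_t)\,\partial_s^qQ.
$$
Then $\cP(g_jg_k)=0$ for $k\sim j$, $k\neq i$, while
$\cP(g_jg_i)\doteq h^i_B\prod_kh^j_{n_k}$ has size at least
$\varepsilon_i+p\,\varepsilon_j$. By (\ref{pair}), for $k,l\neq j$ the size of
$\cP(g_kg_l)$ is at most $(p-1)e_a^j+e_a^k+e_a^l$. But $\cP S=0$. Letting
$a\to\infty$, we obtain
$$
\varepsilon_i+\varepsilon_j\leq
\max\{\varepsilon_k+\varepsilon_l:\ k\sim l,\ k,l\neq j\},
$$
an empty maximum being $-\infty$. In each pair on the right, one index is
linked to $j$ and contributes at most $\varepsilon_i$. The other contributes
less than $\varepsilon_j$. This is a contradiction.

{\em Step 4: conclusion.} Multiplying $D$ by linear factors, we may suppose
that there is an $e$ such that, for every $j$, the vector field killing
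$\ell_j$ divides $D$ exactly $e$ times. Put $v_k=u[g_k^{(e)}]$. Fix an
essential $j$. Suppose that $v_i$ is strictly the largest at $x$ among the
$v_k$ with $k\sim j$. With $\partial_s,\partial_t$ as above, write
$$
D\prod_{k\neq l,\ l\neq j}P_a^k(\partial_{kl})=\partial_t^e\,Q'.
$$
No factor of $Q'$ is a polynomial in $\partial_t$ alone. So $Q'$, as a
polynomial in $\partial_s$, has leading term $\doteq\partial_s^B$ for some $B$.
Take $\cP=\partial_t^e\,Q'P_B^j(\partial_s)$. By (\ref{orth}),
$\cP(g_jg_i)\doteq h_B^j\,g_i^{(e)}$, which has size at least
$\varepsilon_j+v_i$. For $k\sim j$ the size of $\cP(g_jg_k)$ is at most
$e_a^j+v_k$, and (\ref{pair}) bounds the remaining terms. Using $\cP S=0$ and
letting $a\to\infty$, we get $v_i\leq2\max_k\varepsilon_k-\varepsilon_j$. The
right side is a constant. By Lemma \ref{max}, $v_k$ is constant for all
$k\sim j$.

Every index is linked to an essential one, so all the $v_k$ are constant. The
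second inequality in (\ref{peak}), with $R\to0$, shows that these constants are
at most $0$. Since $N(Rr_n)=o(T_n)$, it follows that
$T(Rr_n,g_k^{(e)})=o(T_n)$ for all $R$ and $k$. Then (K3) gives $T_n=o(T_n)$,
which is absurd.\fin

\subsection{The case of finitely many poles}

\begin{prop}\label{rational}
If all the $Z_j$ are finite, then all the $g_j$ are rational.
\end{prop}
\pf By Proposition \ref{growth} the $g_j$ have order $0$. Suppose that the set
$J$ of indices with $g_j$ transcendental is not empty. For $j\in J$, the
function $g_j$ is a rational function times an infinite product $\prod(1-z/a)$.
Let $n_j(r)$ be the number of these $a$ with $|a|\leq r$.

Let $\rho_n$ maximize $r^{-1/n}\prod_{j\in J}n_j(r)$ on $[n,\infty)$. Put
$r_n=n\rho_n$ and $\nu_j=n_j(\rho_n)$. Then $\nu_j\to\infty$,
$\nu_j=r_n^{o(1)}$, and $n_j(t\rho_n)\leq t^{1/n}\nu_j$ for $t\geq1$. Hence
$$
\sum_{|a|>\rho_n}\min(1,r_n/|a|)
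\leq\nu_j\int_1^\infty\bigl((nt)^{1/n}-1\bigr)\frac{dt}{t^2}=o(\nu_j).
$$
So $\sum_{|a|>\rho_n}|z-a/r_n|^{-1}=o(\nu_j)$ in $L^1_{loc}$, while the other
points $a/r_n$ tend to $0$. Put $\gamma_j(z)=g_j(r_nz)$. We find
$\gamma_j'/\gamma_j=\nu_j(1/z+o(1))$ in $L^1_{loc}(\C^*)$. Along a subsequence
we also have $(\log\gamma_j)^{(k)}=o(\nu_j^k)$ almost everywhere, for $k\geq2$.
Together with Poincar\'e's inequality this gives, almost everywhere along a
subsequence,
\begin{equation}\label{mono}
\gamma_j^{(k)}/\gamma_j=(\nu_j/z)^k(1+o(1)),\qquad
\log|\gamma_j|=A_{j,n}+\nu_j(\log|z|+o(1)),
\end{equation}
with constants $A_{j,n}$.

Expand $DS$, and group its terms according to the set $I\subset J$ of
transcendental functions which they contain. For $I=\{i,j\}$ the terms are
constant multiples of $g_i^{(p)}g_j^{(q)}$, with $p+q=\deg D$. For $I=\{i\}$
they are $R_p(x)g_i^{(p)}$, with $R_p$ rational. For $I=\emptyset$ we have a
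rational function. We keep the groups which have a non-zero coefficient.

At least one group is kept. This is clear if two elements of $J$ are linked.
Otherwise take $i\in J$. The coefficient of the highest possible derivative of
$g_i$ is a non-zero multiple of $\partial_t^q\sum_{j\sim i}c_{ij}g_j$, where
$\partial_t$ kills $\ell_i$. It is not zero, because these rational functions
$g_j$ have poles.

By (\ref{mono}), along a subsequence the value of each group at $r_nx$ is
$$
B_{I,n}\,(R_I(x)+o(1))\prod_{i\in I}\gamma_i(\ell_i(x)),
$$
where $B_{I,n}>0$ and $R_I$ is a non-zero rational function. Indeed the leading
terms inside a group cannot cancel. For $I=\{i,j\}$ the functions
$\ell_i^{-p}\ell_j^{-q}$ are linearly independent. For $I=\{i\}$ the terms have
orders $r_n^{k_p}\nu_i^p$, with $k_p\in\Z$, and their ratios tend to $0$ or
$\infty$.

Now compare two groups $I\neq I'$. Take the logarithm of the modulus of their
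ratio, and divide it by the largest $\nu_k$ with $k$ in the symmetric
difference of $I$ and $I'$. By (\ref{mono}), along a subsequence the result
tends to $C+\sum\theta_k\log|\ell_k(x)|$, where $C\in[-\infty,\infty]$ and the
$\theta_k$ are not all zero. This limit is non-zero almost everywhere, so the
ratio tends to $0$ or $\infty$. At almost every $x$ one group therefore
dominates all the others, which contradicts $DS=0$.\fin

\subsection{End of the proof of Theorem B}

Let $\alpha,\beta$ be linked elements of a block, and let $\Pi$ be their plane.
There are three cases.

{\em All the $Z_j$ are finite.} By Proposition \ref{rational} the $g_j$ are
rational. They are not polynomials, so they have poles, and these are simple by
Proposition \ref{simple}. We get (\ref{main}) with $\Omega=\{0\}$.

{\em Some $Z_i$ is infinite, and no two singular indices are linked.} For each
such $i$, the functions $G_j$ with $j\sim i$ are entire and are not
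polynomials, while every $\Delta G_j$ is a polynomial. By (K2) and Lemma
\ref{delta}(b), $Z_i$ has $O(r)$ points in $|z|\leq r$.

The orders of these poles are bounded. Indeed, if $g_i$ has a pole of order $k$
at $a$, then $W_{\ell_i}$ vanishes to order $k$ along $\ell_i=a$. The proof of
Lemma \ref{plane}(b), applied to the derivatives of $W_{\ell_i}$, shows that
$\sum_{j\sim i}b_j^qG_j^{(q)}(t+b_ja)$ is a polynomial for all $q<k$. If $k$
were at least the number of indices $j\sim i$, differentiation in $t$ and
Vandermonde's formula would make the $G_j$ polynomials.

So $N(r)=O(r)$, and $T(r)=O(r)$ by Proposition \ref{growth}. By (K2), all the
$g_j$ with $j\sim i$ are exponential polynomials. But $i$ is linked to $\alpha$
or to $\beta$. This case is therefore impossible.

{\em Some $Z_i$ is infinite, and two singular indices are linked.} We apply
Propositions \ref{simple}, \ref{pieces} and \ref{constant}. Splitting cosets,
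we may suppose that the group of each piece is of the form
$\lambda^{-1}\Omega$. Then $g_j=Y_j+E_j$, where $E_j$ is entire and $Y_j$ is a
finite sum of terms $c_k\zeta_\Omega(\lambda_kz+a_k)$. In the exceptional case
the terms are $c\,z^m\zeta_{\Omega,n}(\lambda_kz+a_k)$. For
$\omega\in\Omega\setminus\{0\}$, a power $D_\omega$ of
$\prod_k(\tau_{\omega/\lambda_k}-1)$ kills $Y_j$. Choose a singular $i\sim j$,
and write its operators $\Delta$ in the variable $z=d_jt$. Then all the
functions $\Delta D_\omega E_j$ are polynomials.

If $\Omega$ has rank $2$, the symbols of the $D_\omega$ have no common zero
$\lambda\neq0$, since $\Omega$ is not a finite union of subgroups of rank at
most $1$. The same holds for the $\Delta$, by Lemma \ref{delta}(b), since $Z_i$
has quadratic growth. By (K2), $E_j$ is a polynomial.

If $\Omega$ has rank $1$, we may take $\Omega=\pi\Z$. Then $N(r)=O(r)$, and
Proposition \ref{growth} gives $T(r,E_j)=O(r)$. By (K2), $E_j$ is an
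exponential polynomial.

In all cases $g_\alpha$ and $g_\beta$ have the required form with the same
$\Omega$, and both have poles. The similarity class of $\Omega$ is determined
by the pole set of either function (see Step 3 of Proposition \ref{pieces}). So
it is constant along the block, and after splitting cosets once more we can use
a single group $\Omega$.\fin

\section{Examples and application}

\subsection{Examples}

Root systems give blocks with $\Omega=\{0\}$ \cite{MG} and with $\Omega=\pi\Z$
\cite{MH}. Here is an elliptic block. On the Euclidean plane, $({\cal W})$ says
that the Jacobian of $F_{xx}-F_{yy}$ and $F_{xy}$ vanishes. For
$$
F=f_1(x)+f_2(y)+f_3(x+y)+f_4(x-y),
$$
these two functions are $f_1''(x)-f_2''(y)$ and $f_3''(x+y)-f_4''(x-y)$. The
addition formula for Jacobi's function ${\rm sn}$ gives
$$
\frac{{\rm sn}\,x-{\rm sn}\,y}{{\rm sn}\,x+{\rm sn}\,y}
=\frac{\kappa(x-y)}{\kappa(x+y)},\qquad
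\kappa(2u)=\frac{{\rm sn}\,u}{{\rm cn}\,u\ {\rm dn}\,u}.
$$
So $f_1''=f_2''=\log{\rm sn}$ and $f_3''=f_4''=\log\kappa$ define a solution,
for every modulus.

With the same covectors we can take $f_1''=-f_2''=\log\sin$ and
$f_3''=f_4''=-\cos$, since then $F_{xy}=2\sin x\sin y$. Here $x+y$ is linked to
essential covectors, although $g_3$ has no pole. This is why exponential
polynomials are set apart in the definition of a block.

\subsection{Application to the multiple cover formula}

We prove Theorem C. Now $g_\alpha=\sum k^3N_{\alpha,k}e^{k\alpha}$ is a formal
series, and (\ref{eq}) holds with constant $L_\alpha,L_0$. The support of a
series is its set of exponents in $\Z^n$. Let $\cal J$ be the set of $\alpha$
for which $g_\alpha$ is not a rational function of $e^\alpha$.\medskip

\pf We first show that no two elements of $\cal J$ are linked. Suppose the
contrary, and use the notations of 2.3 in the plane of such a pair. By
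(\ref{eq}), the support of $S$ lies in finitely many lines. Let $J$ be the set
of indices $j$ with $\ell_j\in\cal J$, and let $B$ be the product of the
denominators of the other $g_j$. The series
$$
S'=B\sum_{j<k,\ j,k\in J}c_{jk}\,g_jg_k
$$
is supported on finitely many affine lines. By the half-space hypothesis there
is an $i\in J$ such that the other $\ell_j$, $j\in J$, lie strictly on one side
of $\R\ell_i$. Put $U=B\sum_{j\in J,\ j\sim i}c_{ij}g_j$. Each line parallel to
$\ell_i$ carries only finitely many terms of $U$ and of $S'-g_iU$.

Some $j\in J$ is linked to $i$. For such $j$ the series $Bg_j$ has infinite
support, since $g_j$ is not rational, and these supports stay near different
rays. So $U$ has infinite support, and it has terms on infinitely many lines
parallel to $\ell_i$. Choose one of them which carries only finitely many terms
of $S'$. In it choose a coset of $\Z\ell_i$ on which $U$ is not zero. The terms
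on this coset show that $g_i$ times a non-zero Laurent polynomial is a Laurent
polynomial. So $g_i$ is rational, a contradiction.

Now let $B$ be the product of the denominators of all the rational $g_\beta$.
Equation (\ref{eq}) says that $\sum_{\alpha\in\cal J}(BW_\alpha)\,g_\alpha$ has
finite support, and each $BW_\alpha$ in this sum has finite support. If
$\alpha\in\cal J$ were linked to some covector, we would have $W_\alpha\neq0$.
A coset of $\Z\alpha$ on which $BW_\alpha$ is not zero would then show, as
above, that $g_\alpha$ is rational. This proves the first assertion.

All the series which occur in (\ref{eq}) therefore converge when the $e^\alpha$
are small. If $g_\alpha$ and $g_\beta$ have infinitely many terms, both have
poles. If $\alpha,\beta$ are linked, these poles are simple by Proposition
\ref{simple}. The partial fraction expansion of $g_\alpha$ in $q=e^\alpha$
gives the formula for $N_{\alpha,k}$.\fin

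\begin{thebibliography}{BMMM}\small

\bibitem[Ab]{Ab} N. H. Abel, M\'ethode g\'en\'erale pour trouver des fonctions
d'une seule quantit\'e variable lorsqu'une propri\'et\'e de ces fonctions est
exprim\'ee par une \'equation entre deux variables, {\em \OE uvres
compl\`etes} I, 1--10.

\bibitem[AF]{AF} M. Alkadhem, M. Feigin, Commutativity equations and their
trigonometric solutions, arXiv:2210.03111.

\bibitem[AB]{AB} J. M. Anderson, A. Baernstein II, The size of the set on which
a meromorphic function is large, {\em Proc. London Math. Soc.} 36 (1978).

\bibitem[AM]{AM} P. Aspinwall, D. Morrison, Topological field theory and
rational curves, {\em Comm. Math. Phys.} 151 (1993).

\bibitem[BD]{BD} A. Belavin, V. Drinfeld, Solutions of the classical
Yang--Baxter equation for simple Lie algebras, {\em Funct. Anal. Appl.} 16
(1982).

\bibitem[BS]{BS} R. Bieri, R. Strebel, Valuations and finitely presented
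metabelian groups, {\em Proc. London Math. Soc.} 41 (1980).

\bibitem[dB]{dB} M. de Borbon, Finiteness theorem for the irreducible real
$\vee$-systems, arXiv:2612.24131.

\bibitem[BPV]{BPV} M. de Borbon, D. Panov, A. Veselov, Euclidean
$\vee$-systems and real PK arrangements, arXiv:2607.04859.

\bibitem[BB]{BB} H. Braden, J. Byatt-Smith, On a functional differential
equation of determinantal type, arXiv:math/9804082.

\bibitem[BMMM]{BMMM} H. Braden, A. Marshakov, A. Mironov, A. Morozov, WDVV
equations for 6d Seiberg--Witten theory and bi-elliptic curves,
arXiv:hep-th/0606035.

\bibitem[BG]{BG} J. Bryan, A. Gholampour, Root systems and the quantum
cohomology of ADE resolutions, {\em Algebra Number Theory} 2 (2008).

\bibitem[BFV]{BFV} V. Buchstaber, G. Felder, A. Veselov, Elliptic Dunkl
operators, root systems, and functional equations, arXiv:hep-th/9403178.

\bibitem[BP]{BP} V. Buchstaber, A. Perelomov, On the functional equation
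related to the quantum three-body problem, {\em Amer. Math. Soc. Transl.} (2)
175 (1996).

\bibitem[Ch]{Ch} C.-T. Chuang, Sur la comparaison de la croissance d'une
fonction m\'eromorphe et de celle de sa d\'eriv\'ee, {\em Bull. Sci. Math.} 75
(1951).

\bibitem[Du]{Du} B. Dubrovin, Geometry of 2D topological field theories,
{\em Lecture Notes in Math.} 1620 (1996).

\bibitem[ES]{ES} A. Eremenko, M. Sodin, The value distribution of meromorphic
functions and meromorphic curves from the point of view of potential theory,
{\em St. Petersburg Math. J.} 3 (1992).

\bibitem[ESS]{ESS} J.-H. Evertse, H. P. Schlickewei, W. M. Schmidt, Linear
equations in variables which lie in a multiplicative group, {\em Ann. of Math.}
155 (2002).

\bibitem[Fe]{Fe} M. Feigin, Trigonometric solutions of WDVV equations and
generalized Calogero--Moser--Sutherland systems, {\em SIGMA} 5 (2009).

\bibitem[KS]{KS} J. Kari, M. Szabados, An algebraic geometric approach to
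Nivat's conjecture, {\em Inform. and Comput.} 271 (2020).

\bibitem[MMM]{MMM} A. Marshakov, A. Mironov, A. Morozov, WDVV-like equations in
$N=2$ SUSY Yang--Mills theory, {\em Phys. Lett. B} 389 (1996).

\bibitem[MG]{MG} R. Martini, P. Gragert, Solutions of WDVV equations in
Seiberg--Witten theory from root systems, {\em J. Nonlinear Math. Phys.} 6
(1999).

\bibitem[MH]{MH} R. Martini, L. Hoevenaars, Trigonometric solutions of the WDVV
equations from root systems, arXiv:math-ph/0302059.

\bibitem[Me]{Me} E. Melchior, \"Uber Vielseite der projektiven Ebene,
{\em Deutsche Math.} 5 (1941).

\bibitem[Pi]{Pi} L. Pirio, Abelian functional equations, planar web geometry
and polylogarithms, arXiv:math/0212146.

\bibitem[Sc]{Sc} L. Schwartz, Th\'eorie g\'en\'erale des fonctions
moyenne-p\'eriodiques, {\em Ann. of Math.} 48 (1947).

\bibitem[St]{St} I. Strachan, Weyl groups and elliptic solutions of the WDVV
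equations, arXiv:0802.0388.

\bibitem[Ve]{Ve} A. Veselov, Deformations of the root systems and new solutions
to generalised WDVV equations, {\em Phys. Lett. A} 261 (1999).

\end{thebibliography}
\end{document}
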